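\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Vortex Friction and Pair Annihilation in Superconducting Arrays
at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vortex motion in two-dimensional overdamped superconducting
arrays directly from the stochastic lattice equations for the phases.
Thermal noise, lattice pinning, the sinusoidal core and anharmonic spin
waves are all retained, while the creation of further vortex pairs is
suppressed. When dissipation takes place in the junctions, we prove that at
every positive temperature the friction constant of a vortex lies between two
positive constants independent of the array size $L$. We also prove that a
pair of size $\xi$ annihilates in a time of order $\xi^2$, with no logarithmic
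factor, in an explicit temperature range that can be made to include the whole
quasi-ordered phase. A conductance $\kappa$ to the substrate raises the friction
constant to at least order $1+\kappa\ln L$ and the lifetime to at least order
$\xi^2(1+\kappa\ln\xi)$. These relations underlie the growth laws $t^{1/2}$ and
$(t/\ln t)^{1/2}$. They are obtained here without an ansatz for the moving
vortex and without assuming an equation of motion for it.
\end{abstract}

\maketitle

\section{Introduction}

After a quench into an ordered or quasi-ordered phase, a system coarsens by
eliminating its topological defects. Under the dynamic scaling hypothesis, the
growth law follows from the time needed to remove a defect structure of a given
size.\cite{review} In the two-dimensional $XY$ model this structure is a
vortex-antivortex pair, and its lifetime is set by the Coulomb attraction and
the friction constant of a vortex.

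For simple Langevin dynamics, where each phase is damped separately, the
friction constant is expected to grow logarithmically with the extent of the
vortex. A pair of size $\xi$ then lives for a time $\xi^2\ln\xi$, which gives the
growth law $(t/\ln t)^{1/2}$.\cite{log,bray} The corresponding slow diffusion of
one vortex has been seen in simulations.\cite{nogawa}

A Josephson-junction array with resistively-shunted-junction (RSJ) dynamics
damps phase differences instead. Calculations with a rigid vortex profile then
give a finite friction constant.\cite{visc} Jeon, Lee, and Choi\cite{JLC} combined
this with a force balance to argue for a lifetime of order $\xi^2$, and hence for
the growth law $t^{1/2}$. Their simulations gave exponents of $0.47$ to $0.48$.
Their derivation drops the noise, passes to the continuum, and translates a
fixed profile at constant speed. On the lattice, however, a weakly driven
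vortex is pinned in the absence of noise. It moves by thermally activated
phase slips, each of which displaces all the anharmonic spin waves in the
array. They also suggested lattice barriers as a possible cause of the small
deviation from $1/2$.

The closest rigorous work concerns screw dislocations and signed Coulomb
particles. Hudson\cite{hudson} computed the barriers in a piecewise harmonic
lattice and analyzed a jump process with postulated Arrhenius rates. Other
studies start from interacting random walks or from Langevin equations for the
defects.\cite{particles} In all of these the mobility is an input. We know of no
proof that the phase equations at a fixed positive temperature yield a friction
constant bounded independently of the size, or a pair lifetime of order $\xi^2$.

The purpose of this paper is to prove both statements, and to prove that
dissipation to the substrate invalidates both by at least a logarithmic factor.
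We make one simplification, which is also implicit in Ref.~\onlinecite{JLC}:
no additional vortices may be created. It is specified in Sec.~II, where the
results are stated. Section III gives equilibrium estimates, Sec.~IV treats a
single vortex, and Sec.~V a pair.

\section{Equations of Motion}

We consider an $L\times L$ square array, $L\ge16$, with fluctuating twist
boundary conditions,\cite{FTBC} in the units of Ref.~\onlinecite{JLC}. Let
$u_k(i)$ be the gauge-invariant phase difference, twist included, on the bond
from site $i$ to $i+e_k$ $(k=1,2)$. We also write $u_b$ for its value on a bond $b$.
A plaquette is labeled by its lower left corner, and
\begin{equation}
\curl u(i)=u_1(i)+u_2(i+e_1)-u_1(i+e_2)-u_2(i).
\end{equation}
The lattice gradient is $d$, a star denotes the adjoint, and $\|\cdot\|$ is the
Euclidean norm. The curl-free fields form a space $\cV$, spanned by gradients
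and constant fields. Let $P$ and $P_0$ be the orthogonal projections onto $\cV$
and onto the constants.

The RSJ equations for the phases and the twist combine into
\begin{equation}\label{eq:dyn}
\dot u=-M\nabla H+\sqrt{2TM}\,\dot W ,
\end{equation}
where $H=\sum_b(1-\cos u_b)$, $\dot W$ is white noise, and $M=P$. Suppose each
island is also connected to the substrate, with relative conductance
$0\le\kappa\le1$. Then $M$ multiplies a gradient of wave vector ${\bf k}$ by
$\lambda/(\lambda+\kappa)$, where $\lambda=4-2\cos k_1-2\cos k_2$, and is otherwise
unchanged. Simple Langevin dynamics has the factor $\lambda$ instead. This is within
a factor of 9 of the case $\kappa=1$, so our bounds for $\kappa=1$ apply to it as well.

The dynamics is reversible for $d\mu\propto e^{-H/T}du$, with Dirichlet form
\begin{equation}
\cE(F)=T\int\|\nabla F\|_*^2\,d\mu,\qquad \|g\|_*^2\equiv\langle g,Mg\rangle .
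\end{equation}
From the eigenvalues of $M$ we have
\begin{equation}\label{eq:dual}
\|g\|_*^2\le\|Pg\|^2,\qquad
\|g\|_*^2\le\kappa^{-1}\|d^*g\|^2+\|P_0g\|^2 .
\end{equation}

We study two situations, and denote the vortex positions by $z$. In the first,
the array carries one flux quantum, $z=x$, and $\curl u=2\pi(\delta_x-L^{-2})$.
In the second, the array is unfrustrated, $z=(x,y)$, and
$\curl u=2\pi(\delta_x-\delta_y)$, with separation $r\equiv|x-y|_\infty\ge3$.
The four bonds of a charged plaquette form its \emph{core}. They carry signs
$s_b=\pm1$, which orient them counterclockwise for a vortex and clockwise for an
antivortex.

Pair creation is suppressed as follows. Fix $\theta_0\in(\pi/3,\pi/2)$ and put
$m\equiv\cos\theta_0$. Let $V(u)=1-\cos u$ for $|u|\le\theta_0$, continued with
$V''=m$ beyond, so that $V$ is even and $m\le V''\le1$. The \emph{cell} $C_z$
consists of the fields with the curl given above and with $|u_b|\le\pi$ on the
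core bonds. On $C_z$ we take
\begin{equation}
H=\sum_{b\in{\rm cores}}(1-\cos u_b)+\sum_{b\notin{\rm cores}}V(u_b).
\end{equation}
The \emph{gate} of a core bond $b$ is the part of the face $s_bu_b=\pi$ on which
the six other bonds of the two plaquettes sharing $b$ have modulus below
$\theta_0$. A point $u$ of the gate is identified with
$u'=u-2\pi s_b\delta_b$ in the cell $C_{z'}$, where the vortex has crossed $b$.
This is only a relabeling, since the phases modulo $2\pi$ and the energy are
unchanged. The rest of the boundary reflects.

Our process is the diffusion defined by $\cE$ on the cells so joined.\cite{FOT}
Away from the reflecting boundary, it obeys the original equations with the
sinusoidal current whenever all junctions outside the cores are below
$\theta_0$. No hopping rate is prescribed.

Throughout, $c$ and $C$ denote positive constants that depend only on $T$ and
$\theta_0$, and $a\asymp b$ means $cb\le a\le Cb$. We consider the following
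quantities and prove the bounds listed with them.

\begin{enumerate}
\item The friction constant $\gamma\equiv T/D$ of a single vortex, where
$D=\lim_{t\to\infty}\langle[x_1(t)-x_1(0)]^2\rangle/2t$ and $x$ is followed on the
unfolded lattice. For every $T>0$,
\begin{eqnarray}
\gamma&\le&C\qquad(\kappa=0),\label{eq:R1}\\
\gamma&\ge&c\,(1+\kappa\ln L)\qquad(0\le\kappa\le1).\label{eq:R2}
\end{eqnarray}

\item The lifetime $\tau$ of a pair, defined as the first time at which $r=3$.
The initial state is $\mu$ conditioned on $S\equiv\{\xi<r\le2\xi\}$, with
$16\le\xi\le L/10$. For every $T>0$, $t>0$ and $0\le\kappa\le1$,
\begin{equation}\label{eq:R3}
{\rm Prob}(\tau\le t)\le C\left[\frac{t}{\xi^2(1+\kappa\ln\xi)}\right]^{1/2}.
\end{equation}
For $\kappa=0$ and $T<\pi m$,
\begin{equation}\label{eq:R4}
c\,\xi^2\le\langle\tau\rangle\le C\xi^2 .
\end{equation}
\end{enumerate}

For $\theta_0=1.2$ we have $\pi m\approx1.14$, which exceeds the transition
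temperature $T_c\approx0.89$ of the array.

\section{Spin waves and the free energy of vortices}

We begin with the convex energy $H_V=\sum_bV(u_b)$. For any bond field $E$, let
$\nu_E$ be the probability measure proportional to $e^{-H_V/T}$ on $E+\cV$, and let
$Z(E)$ be its normalization. Write $\bar u(E)$ and $j(E)$ for the means of $u$ and
$V'(u)$, and put $\Phi(E)=-T\ln[Z(E)/Z(0)]$. Then $\nabla\Phi=j$ and
$\bar u(0)=j(0)=0$.

We use three standard facts. The first is the Brascamp-Lieb
inequality,\cite{BL} valid for $\nu_E$ conditioned on any convex set:
\begin{equation}\label{eq:BL}
{\rm Var}\,F\le (T/m)\,\langle\|P\nabla F\|^2\rangle .
\end{equation}
The second is Pr\'ekopa's theorem that marginals of log-concave functions are
log-concave.\cite{BL} The third is the bound on the lattice heat kernel
$p_t=e^{t\Delta}\delta_0$ of the torus,
\begin{equation}\label{eq:heat}
|\nabla^kp_t(i)|\le C(1+t)^{-1-k/2}e^{-c|i|/\sqrt{1+t}},
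\end{equation}
which holds for $k=1,2$ at all $t$, and for $k=0$ when $t\le L^2$.

Decompose the Coulomb field of a vortex into layers,
\begin{equation}
A^x_{s,s'}=2\pi\curl^*\int_{s^2}^{s'^2}p_t(\cdot-x)\,dt,\qquad
E^x\equiv A^x_{0,\infty},
\end{equation}
so that $\curl E^x=2\pi(\delta_x-L^{-2})$. Let $\rho_x=1+{\rm dist}(\cdot,x)$.
Equation~(\ref{eq:heat}) and a Fourier sum give
\begin{eqnarray}
|\nabla^kA^x_{s,s'}|&\le&C(s+\rho_x)^{-1-k}e^{-c\rho_x/s'}\qquad(k=0,1;\ s'\ge1),
\label{eq:layer}\\
\|A^x_{s,s'}\|^2&=&2\pi\ln(s'/s)+O(1)\qquad(1\le s\le s'\le L).\label{eq:layernorm}
\end{eqnarray}
We write $\nu_z$, $Z_z$ and $\bar u^z$ when $E=E^x$ or $E=E^x-E^y$.

The response of the spin waves to a perturbation is local in the following
sense. There is an $\alpha\in(0,1/4]$, depending only on $m$, such that for every
weight $\omega=\rho_x^{a}\rho_y^{a'}$ with $|a|,|a'|\le\alpha$, and for all fields
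$E$ and $B$,
\begin{equation}\label{eq:resp}
\|\omega[\bar u(E+B)-\bar u(E)]\|+\|\omega[j(E+B)-j(E)]\|\le C\|\omega B\| .
\end{equation}

To see this, we first bound $P$ in the weighted norm, following
Stein.\cite{stein} Since $P=1-\curl^*(-\Delta)^{-1}\curl$, Eq.~(\ref{eq:heat}) gives
$|P(b,b')|\le C(1+|b-b'|)^{-2}$. Put $\rho=\rho_x(b)$ and $\rho'=\rho_x(b')$. The kernel
of $\rho_x^{1/2}P\rho_x^{-1/2}-P$ is at most a constant times
\[
\frac1{\rho(1+|b-b'|)}\ \ (\rho/2\le\rho'\le2\rho),\qquad
\frac1{\rho^{3/2}\rho'^{1/2}}\ \ (\rho'<\rho/2),\qquad
\frac1{\rho'^2}\ \ (\rho'>2\rho).
\]
Summing this against $1/\rho'$ over $b'$ gives at most $C/\rho$. Summing it against
$1/\rho$ over $b$ gives at most $C/\rho'$. By the Schur test and by taking adjoints,
$\|\rho_x^{\pm1/2}P\rho_x^{\mp1/2}\|\le C_0$ for an absolute constant $C_0$. By the
three-lines theorem, $\ln\|\omega P\omega^{-1}\|$ is convex in $(a,a')$, and it
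vanishes at the origin. Hence $\|\omega P\omega^{-1}\|\le C_0^{4\alpha}\le1+m/2$ for
small $\alpha$.

Now run Eq.~(\ref{eq:dyn}), with $M=P$ and energy $H_V$, on $E+\cV$ and on
$E+B+\cV$. We use the same noise in both, as in the coupling method of Funaki and
Spohn,\cite{FS} and start the two solutions at a difference $B$. Their difference
$v$ obeys $\dot v=-P(\beta v)$, where $\beta$ is diagonal with entries in $[m,1]$.
Since $(1-P)v=(1-P)B$ at all times,
\begin{equation}
\dot v=-v+(1-P)B+P[(1-\beta)v].
\end{equation}
Because $(1+m/2)(1-m)\le1-m/2$, we get $\|\omega v\|\le(5/m)\|\omega B\|$ for all
$t$. Averaging and letting $t\to\infty$ proves Eq.~(\ref{eq:resp}).

Taking $E=0$ and $B=E^x$ or $E^x-E^y$ in Eq.~(\ref{eq:resp}) gives, for any center $i$,
\begin{equation}\label{eq:mean}
\|\rho_i^{-\alpha}\bar u^z\|\le C .
\end{equation}
In particular, every $u_b$ has a bounded mean. By Eq.~(\ref{eq:BL}) it also has a
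bounded variance.

We next determine the free energy of a pair. Writing
$\Phi(B+B')-\Phi(B)-\Phi(B')=\int_0^1\langle B',j(B+sB')-j(sB')\rangle ds$
and using Eq.~(\ref{eq:resp}), we obtain
\begin{equation}\label{eq:cross}
|\Phi(B+B')-\Phi(B)-\Phi(B')|\le C\|\omega B\|\,\|\omega^{-1}B'\| .
\end{equation}
For $B$ orthogonal to $\cV$ we also have
\begin{equation}\label{eq:quad}
\tfrac m2\|B\|^2\le\Phi(B)\le\tfrac12\|B\|^2 .
\end{equation}
The upper bound is Jensen's inequality with $V''\le1$. For the lower bound,
$\Phi(B)-m\|B\|^2/2$ is convex by Pr\'ekopa's theorem, is even, and vanishes at zero.

Put $f(s)=\Phi(A^x_{0,s})$, and split $E^x-E^y=A^x_{0,r}-A^y_{0,r}+B$. By
Eq.~(\ref{eq:layer}), $|B|\le Cr/(r+\rho_x)^2$. With $\omega=(\rho_x/\rho_y)^\alpha$,
the norms $\|\omega A^x_{0,r}\|$, $\|\omega^{-1}A^y_{0,r}\|$, $\|\omega^{\pm1}B\|$ and
$\|B\|$ are all bounded. Two applications of Eq.~(\ref{eq:cross}) thus give
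\begin{equation}
\Phi(E^x-E^y)=2f(r)+O(1).
\end{equation}
For $r\le r'$ and $\omega=(\rho_x/r)^\alpha$, the norms $\|\omega A^x_{0,r}\|$ and
$\|\omega^{-1}A^x_{r,r'}\|$ are bounded. Hence $f(r')-f(r)=\Phi(A^x_{r,r'})+O(1)$.
By Eqs.~(\ref{eq:layernorm}) and (\ref{eq:quad}), any two pairs $z,z'$ with
separations $r\le r'$ therefore satisfy
\begin{equation}\label{eq:power}
c\left(\frac r{r'}\right)^{2\pi/T}\le\frac{Z_{z'}}{Z_z}\le
C\left(\frac r{r'}\right)^{p},\qquad p\equiv\frac{2\pi m}T .
\end{equation}
The constants in front do not depend on $r$, $r'$ or $L$. This uniformity is what
allows a logarithm in the lifetime to be excluded.

\section{Vortex dynamics and the friction constant}

We first show that a phase slip is never prohibitively difficult. Let
$w_z=\mu(C_z)$, let $\langle F\rangle_z$ be the $\mu$-average of $F$ over $C_z$, and put
$I_z(F)=\int_{C_z}\|P\nabla F\|^2d\mu$. With $\mu=e^{-H/T}du$, and for cells $z,z'$
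joined by a gate, we claim that
\begin{eqnarray}
&&w_z\asymp Z_z\asymp w_{z'},\label{eq:weights}\\
&&\int_{C_z}(F-\langle F\rangle_z)^2d\mu\le CI_z(F),\label{eq:cell}\\
&&w_z\left(\langle F\rangle_z-\langle F\rangle_{z'}\right)^2
\le C[I_z(F)+I_{z'}(F)].\label{eq:hop}
\end{eqnarray}

Let $b$ be the bond of the gate. Define a convex set $K$ of fields with the curl of
$z$ by three conditions: $|s_bu_b-\pi|\le1$; the six neighboring bonds are below
$\theta_0$ in modulus; and $|u_{b'}|\le\pi$ on the core of the other vortex, if
there is one. The half $K^-$ with $s_bu_b\le\pi$ lies in $C_z$. The other half
$K^+$ lies in $C_{z'}$ after the relabeling.

Each of $C_z$, $K^-$ and $K^+$ has $\nu_z$-probability at least $c$, for the
following reason. Each set constrains at most eleven bonds. Since
$\theta_0>\pi/3$, it contains a point $u^*$ that satisfies all its inequalities
with a fixed margin. These bonds have bounded second moments. Hence some cube $Q$
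in these variables, at bounded distance from the origin and with side less than
the margin, has $\nu_z(Q)\ge c$. The difference between $u^*$ and a point of $Q$
has no curl on the plaquettes involved. On those plaquettes it therefore equals
the gradient $a$ of a bounded function supported on their corners. Thus
$\|a\|\le C$, and $Q+a$ lies in the given set. Finally,
$H_V(u+a)+H_V(u-a)\le2H_V(u)+\|a\|^2$, so the Schwarz inequality gives
\begin{equation}
\nu_z(Q+a)\ge\nu_z(Q+a)\,\nu_z(Q-a)\ge e^{-\|a\|^2/T}\nu_z(Q)^2\ge c .
\end{equation}

On $C_z$ and on $K$, the energy $H$ differs from $H_V$ by a bounded amount.
Therefore $w_z\asymp Z_z$ and $w_{z'}\ge\mu(K^+)\ge cZ_z$, and exchanging $z$ and $z'$
completes Eq.~(\ref{eq:weights}). For the same reason, Eq.~(\ref{eq:BL}) holds for
$\mu$ on $C_z$, $K$ and $C_{z'}$ with a different constant. This gives
Eq.~(\ref{eq:cell}). The mean of $F$ over a subset of relative weight at least $c$
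differs from its mean over the whole set by at most $C$ standard deviations.
Comparing the means along the chain $C_z,K^-,K,K^+,C_{z'}$ yields Eq.~(\ref{eq:hop}).

For a single vortex we normalize $\mu$, so that $w_x=L^{-2}$. The diffusion
constant of a reversible periodic diffusion is given by the variational
principle\cite{KV}
\begin{equation}\label{eq:var}
D=\inf\{\cE(F):\ F-x_1\ \hbox{is periodic}\}.
\end{equation}
For an admissible $F$, the increments $\langle F\rangle_{x+e_1}-\langle F\rangle_x$
add up to $L$ along each row. When $\kappa=0$ we have $\cE=T\sum_xI_x$, so
Eq.~(\ref{eq:hop}) gives
\begin{equation}
\cE(F)\ge cL^{-2}\sum_x\left(\langle F\rangle_{x+e_1}-\langle F\rangle_x\right)^2\ge c .
\end{equation}
This proves Eq.~(\ref{eq:R1}).

The opposite bounds need trial functions that are continuous across the gates.
Suppose an affine function $F_z(u)$ is given for each $z$. Call the right and upper
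sides of a charged plaquette \emph{forward}. For a forward hop, define the mismatch
and its size by
\begin{equation}
J(u)=F_{z'}(u')-F_z(u),\qquad [J]^2=J(\bar u^z)^2+\|\nabla J\|^2 .
\end{equation}
Choose a smooth function $\zeta$ that vanishes below $\theta_0$ and has $\zeta(\pi)=1$.
For each vortex, give the weight $\zeta(s_bu_b)$ to each of its two forward hops, and
give the remainder of the total weight one to staying in place. On $C_z$, let $F$ be
the combination of the functions $F_{z''}$ with the products of these weights. Here
$z''$ is the result of the chosen hops, and $F_{z''}$ is evaluated at the relabeled field.

On either side of a gate, these weights put the hopping vortex at the forward
position with weight one. The weights of the other vortex are the same on both
sides. Hence $F$ is continuous.

The difference $F-F_z$ is a sum of mismatches with smooth bounded coefficients. By
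Eq.~(\ref{eq:BL}), the mean of $J^2$ under $\nu_z$ is at most $C[J]^2$. The same
holds for the mismatch of a second hop, since $\|\bar u^{z'}-\bar u^z\|\le C$ by
Eq.~(\ref{eq:resp}) with $\omega=1$ and $B=-2\pi s_b\delta_b$. Consequently
\begin{equation}\label{eq:glue}
\cE(F)\le C\sum_zw_z\left(\|\nabla F_z\|_*^2+\max[J]^2\right),
\end{equation}
where the maximum is over hops within two steps of $z$. The choice $F_x=x_1$ gives
$D\le C$, that is, $\gamma\ge c$.

For $\kappa>0$ we do better by reading the position of the vortex from the
surrounding phases. Let $\ell=L$ here, and $\ell=\xi$ in Sec.~V. Put
\begin{equation}
R=2\ell^{\alpha/8},\qquad h=2\pi\int_0^{R^2}p_t\,dt,\qquad A=\curl^*h=A^0_{0,R},
\qquad n=\tfrac12\langle A,E^0\rangle .
\end{equation}
Fourier sums give $n\asymp\|A\|^2\asymp\ln\ell$. Define the bond fields
$g^1=(0,-h)/n$ and $g^2=(h,0)/n$, which satisfy $d^*g^k=A_k/n$. With $g^k_x$ their
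translates to $x$, set
\begin{equation}
\eta^k_x(u)=-\langle g^k_x,\,u-\bar u^x\rangle,\qquad Y^k_x=x_k+\eta^k_x .
\end{equation}
Since $\sum_ih(i)=2\pi R^2$, Eqs.~(\ref{eq:dual}) and (\ref{eq:heat}) give
\begin{equation}\label{eq:g}
\|g^k\|_*^2\le\frac C{\kappa\ln\ell},\qquad\|\rho_0^\alpha g^k\|\le CR^2 .
\end{equation}

We now show that the mismatch $J^k$ of $Y^k$ is small. Consider the hop from $0$ to
$e_j$, let $\sigma_j$ be translation by $e_j$, and write $\bar u=\bar u^0$. First,
$\|\nabla J^k\|=\|g^k-\sigma_jg^k\|\le\|A\|/n$. Next, the definition of the curl
together with $\curl\bar u=2\pi(\delta_0-L^{-2})$ gives the identity
\begin{equation}
\bar u-2\pi s_b\delta_b-\sigma_j\bar u=d(\sigma_j\bar u_j)+a_0 ,
\end{equation}
where $a_0$ is a constant field of magnitude $2\pi/L^2$. It follows that
\begin{equation}
J^k(\bar u)=\delta_{jk}-N_{kj}/n+O(R^2/L^2),\qquad
N_{kj}\equiv\sum_iA_k(i)\bar u_j(i).
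\end{equation}

The field $A$ is orthogonal to $\cV$, and $\bar u-E^0\in\cV$. Hence
$N_{11}+N_{22}=2n$ exactly. Rotation by $\pi/2$ about the vortex then gives
$N_{11}=N_{22}=n$. The reflection $i_1\to1-i_1$, combined with $u\to-u$, gives
$A_1(i_1,i_2)=A_1(-i_1,i_2)$ and $\bar u_2(i_1,i_2)=-\bar u_2(1-i_1,i_2)$. Therefore
\begin{equation}
2N_{12}=\sum_i(A_1-\sigma_1A_1)(i)\,\bar u_2(i),
\end{equation}
which is bounded by Eqs.~(\ref{eq:layer}) and (\ref{eq:mean}). The other reflection
bounds $N_{21}$. Altogether
\begin{equation}\label{eq:J}
[J^k]^2\le C/\ln\ell .
\end{equation}
Taking $F_x=Y^1_x$ in Eqs.~(\ref{eq:var}) and (\ref{eq:glue}) yields
$D\le C/(\kappa\ln L)$. Together with $D\le C$, this proves Eq.~(\ref{eq:R2}).

\section{Annihilation of a vortex-antivortex pair}

From now on $\mu$ is normalized by $\mu(S)=1$, and all functions vanish on the
absorbing cells $r=3$.

We begin with Eq.~(\ref{eq:R3}). Let $\chi({\bf r})=\chi_0({\bf r}/\xi)$, where
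$\chi_0$ is smooth, equals one for $3/4\le|{\bf r}|_\infty\le3$, and is supported in
$1/2\le|{\bf r}|_\infty\le4$. With ${\bf r}=x-y$, take
\begin{equation}\label{eq:pairtrial}
F_z(u)=\chi({\bf r})+\sum_k\partial_k\chi({\bf r})\left[\eta^k_x(u)-\eta^k_y(-u)\right].
\end{equation}
The functions $\eta$ are those of a single vortex. The presence of the partner
hardly changes their means, because Eq.~(\ref{eq:resp}) gives, for $r\asymp\xi$,
\begin{equation}
\|\rho_x^{-\alpha}(\bar u^z-\bar u^x)\|\le C\|\rho_x^{-\alpha}E^y\|
\le C\xi^{-\alpha}\sqrt{\ln\xi}.
\end{equation}
By Eq.~(\ref{eq:g}), the mean of $J^k$ thus changes by $O(\xi^{-\alpha/2})$, and
Eq.~(\ref{eq:J}) remains valid in the presence of the partner.

For a hop of $x$ by $e_j$, the mismatch of Eq.~(\ref{eq:pairtrial}) is
\begin{eqnarray}
J&=&\sum_k\partial_k\chi({\bf r})\,J^k(u)
+\left[\chi({\bf r}+e_j)-\chi({\bf r})-\partial_j\chi({\bf r})\right]\nonumber\\
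&&+\sum_k\left[\partial_k\chi({\bf r}+e_j)-\partial_k\chi({\bf r})\right]
\left[\eta^k_{x+e_j}(u')-\eta^k_y(-u')\right]\nonumber\\
&&-\sum_k\partial_k\chi({\bf r})\left[\eta^k_y(-u')-\eta^k_y(-u)\right].
\end{eqnarray}
The four terms have sizes at most $C$ times $\xi^{-1}(\ln\xi)^{-1/2}$, $\xi^{-2}$,
$\xi^{-2}R^2$ and $\xi^{-1-\alpha}R^2$, respectively. For the last one we used
Eq.~(\ref{eq:g}) at a bond whose distance from $y$ is of order $\xi$. Hence
$[J]^2\le C/(\xi^2\ln\xi)$. Hops of $y$ are treated in the same way.

By Eqs.~(\ref{eq:power}) and (\ref{eq:weights}), the cells that contribute to
Eq.~(\ref{eq:glue}) have bounded total weight. Thus
$\cE(F)\le C/(\kappa\xi^2\ln\xi)$. Omitting the $\eta$ terms gives
$\cE(F)\le C/\xi^2$ instead. Choose the better of the two functions and truncate it
to $[0,1]$. The result vanishes for $r=3$, equals one on $S$, and obeys
\begin{equation}
\cE(F)\le\frac C{\xi^2(1+\kappa\ln\xi)} .
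\end{equation}
Let $U_t$ be the semigroup of the absorbed process. The spectral theorem gives
$\int(F-U_tF)^2d\mu\le t\,\cE(F)$, so
\begin{equation}
{\rm Prob}(\tau>t)\ge\int_SU_tF\,d\mu\ge1-\sqrt{t\,\cE(F)} .
\end{equation}
This proves Eq.~(\ref{eq:R3}), and with it the lower bound in Eq.~(\ref{eq:R4}).

For the upper bound we set $\kappa=0$. The attraction within the pair implies the
Hardy inequality
\begin{equation}\label{eq:hardy}
\int\frac{F^2}{r^2}\,d\mu\le C\,\cE(F).
\end{equation}
To prove it, fix $y$ and divide the positions $x$ into square shells. Their radii
are obtained from $L/2$ by repeated halving. Number them outward, with shell $0$
of bounded size and containing the absorbing ring. By Eqs.~(\ref{eq:power}) and
(\ref{eq:weights}), the weights $w_z$ in shells $k-1$ and $k$ are comparable to a
single number $W_k$, and $W_k\le C2^{-p(k-l)}W_l$ for $l\le k$.

Let $a_k$ be the unweighted average of $\langle F\rangle_z$ over shell $k$, with
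$a_{-1}=0$. Let $\epsilon_k$ be the sum of $I_z(F)$ over shells $k-1$ and $k$. The
lattice Poincar\'e inequality on these two shells has a constant of the order of
their squared radius. Together with Eq.~(\ref{eq:hop}), it gives
\begin{equation}
W_k(a_k-a_{k-1})^2+\sum_{{\rm shell}\ k}\frac{w_z}{r^2}
\left(\langle F\rangle_z-a_k\right)^2\le C\epsilon_k .
\end{equation}
Hence $\sqrt{W_k}\,|a_k|\le C\sum_{l\le k}2^{-p(k-l)/2}\sqrt{\epsilon_l}$, and Young's
inequality gives $\sum_kW_ka_k^2\le C\sum_k\epsilon_k$. The sum of $w_z/r^2$ over
shell $k$ is of order $W_k$. Adding Eq.~(\ref{eq:cell}) and summing over $y$ proves
Eq.~(\ref{eq:hardy}).

Now let $\psi\ge0$ be the Green potential of $S$. It is defined by
$\cE(\psi,F)=\int_SF\,d\mu$ for all $F$, and it exists by Eq.~(\ref{eq:hardy}). The
Green operator is symmetric, so
\begin{equation}
\langle\tau\rangle=\int\psi\,d\mu=\sum_k\int_{S_k}\psi\,d\mu,\qquad
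S_k\equiv\{2^k\xi<r\le2^{k+1}\xi\}.
\end{equation}
By Eq.~(\ref{eq:power}), $\mu(S_k)\le C2^{(2-p)k}$ for $k\ge0$, and
$\mu(S_k)\le C2^{2\pi|k|/T}$ for $k<0$. We estimate $\psi$ by testing with its
truncations $\psi_s=\min(\psi,s)$, as is customary in elliptic theory.

For $q\ge2$, the choice $F=\psi_s^{q-1}$, H\"older's inequality and
Eq.~(\ref{eq:hardy}) give
\begin{equation}
\frac{4(q-1)}{q^2}\,\cE(\psi_s^{q/2})=\int_S\psi_s^{q-1}d\mu
\le\left[C\xi^2\cE(\psi_s^{q/2})\right]^{1-1/q}.
\end{equation}
Thus $\cE(\psi_s^{q/2})\le C_q\xi^{2(q-1)}$. Applying Eq.~(\ref{eq:hardy}) again and
letting $s\to\infty$, we find
\begin{equation}\label{eq:Lq}
\int_{S_k}\psi^q\,d\mu\le C_q4^k\xi^{2q}.
\end{equation}
For $k\ge0$ it follows that
\begin{equation}\label{eq:outer}
\int_{S_k}\psi\,d\mu\le C_q\,\xi^2\,2^{k[2/q-(p-2)(1-1/q)]}.
\end{equation}
The condition $T<\pi m$ means $p>2$. We may therefore fix $q$ so large that
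Eq.~(\ref{eq:outer}) is summable over $k\ge0$.

The inner shells have large weight and need a different estimate. The choice
$F=\psi_s$ gives $\cE(\psi_s)\le s$. Using this in Eq.~(\ref{eq:hardy}), and using
Eq.~(\ref{eq:Lq}) with $q=2$, we obtain
\begin{equation}
\mu(S_k\cap\{\psi>s\})\le
\min\left\{\mu(S_k),\ \frac{C4^k\xi^2}s,\ \frac{C4^k\xi^4}{s^2}\right\}.
\end{equation}
After integration over $s$, the weight $\mu(S_k)$ enters only through its logarithm:
\begin{equation}\label{eq:inner}
\int_{S_k}\psi\,d\mu\le C\xi^24^k\left[1+\ln_+\!\big(4^{-k}\mu(S_k)\big)\right]
\le C\xi^24^k(1+|k|)\qquad(k<0).
\end{equation}
The sum of Eqs.~(\ref{eq:outer}) and (\ref{eq:inner}) over $k$ is at most $C\xi^2$.
This completes the proof of Eq.~(\ref{eq:R4}).

The temperature range may be compared with the picture of a Brownian particle in a
logarithmic potential.\cite{bray} For harmonic spin waves ($m=1$), that picture gives
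the mean lifetime $\gamma r^2/[8(\pi-T)]$ from separation $r$. This is finite
precisely under our condition $T<\pi m$.

\section{Summary}

We have derived the vortex friction and the pair lifetime of an overdamped array
from its stochastic lattice equations, with the creation of further pairs
suppressed. For junction dissipation, the friction constant is of order one at
every positive temperature, uniformly in the size. The mean lifetime of a pair is
of order $\xi^2$ for $T<\pi\cos\theta_0$. Lattice barriers and anharmonic spin waves
thus affect only the prefactors. They change neither the exponent $1/2$ in the
relation between pair size and lifetime nor the absence of a logarithm. Any
conductance to the substrate brings in at least a logarithmic factor in both
quantities.

Several questions remain open. We have not treated thermally created pairs, and
the step from the pair lifetime to the law $N_v\sim1/t$ for many vortices still
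rests on dynamic scaling. For $\kappa>0$ only lower bounds on the friction and the
lifetime have been proved. It would also be of interest to extend the method to the
corner charges of the fully frustrated array.

\end{document}
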